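\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\numberwithin{equation}{section}
\newcommand{\St}{\mathcal S}

\begin{document}
\title{K\"othe duals of Orlicz-Lorentz spaces without convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The K\"othe dual of the Orlicz-Lorentz space $\Lambda_{\varphi,w}$ is determined with no convexity or growth condition on $\varphi$ and no monotonicity of $w$. For the Luxemburg functional it is given by the modular
$\int_0^\infty\sup_t\big(\int_0^tf^*-p_t(s)\int_0^tw\big)_+\,ds$,
where $p_t$ is the derivative of the greatest convex minorant of $\varphi$ on the interval where $\varphi\le 1/\int_0^tw$. The dual norm equals the Amemiya norm of this modular if $\varphi$ is convex, or concave and unbounded. In general their ratio lies between $1/5$ and $2$, and $2$ is optimal. Exact evaluation of the dual norm is NP-hard, already for one function $\varphi$ equivalent to $u^2$ and decreasing weights. For the Amemiya functional an isometric description holds for all $\varphi$ and $w$. The duality theorems are also proved for sequence spaces.
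\end{abstract}
\maketitle

\section{Introduction}

Our aim is to describe the K\"othe dual of the Orlicz-Lorentz space $\Lambda_{\varphi,w}$ when $\varphi$ need not be convex and $w$ need not be decreasing. For an $N$-function $\varphi$ and a decreasing weight $w$, Kami\'nska, Le\'snik and Raynaud \cite{KLR} found the dual norms exactly. They expressed them through either side of the identity
\begin{equation}\label{eq:KLR}
\inf\Big\{\int_I\varphi_*(f^*/v)\,v:\ 0\le v\prec w\Big\}=\int_I\varphi_*\big((f^*)^0/w\big)\,w ,
\end{equation}
where $(f^*)^0$ is Halperin's level function \cite{Ha} and, for the right side, $\int_0^\infty w=\infty$ is assumed if $I=[0,\infty)$. Kami\'nska and Raynaud \cite{KR} extended the norm formulas to all convex Orlicz functions and to abstract Lorentz spaces. As they point out, the level function formula is implicit in the work of Sinnamon \cite{Si}. Equality of the modulars in \eqref{eq:KLR} remained known only for $N$-functions, see \cite[Section 3]{KT}.

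Non-convex functions and general weights arise naturally, for instance in the scale of spaces studied by Montgomery-Smith \cite{MS}. For $\varphi(u)=u^q$ the duals are known: see \cite{Ha,Sa} for $q>1$ and \cite{CS,St} for $q\le1$. Kami\'nska and Masty{\l}o \cite{KM} described the duals of classes of quasi-normed Orlicz-Lorentz spaces, using an abstract Sawyer formula and a formula for $1$-concave lattices. For related discretization methods see \cite{Go}. We know of no earlier description that covers all pairs $(\varphi,w)$.

The obstacle is that $\varphi_*$ depends only on the convex minorant of $\varphi$ on the whole half-line. For $\varphi(u)=\sqrt u$ this minorant vanishes, while the dual is a Marcinkiewicz space. We therefore convexify separately for each $t$, and only over the heights $u$ for which $u\chi_{[0,t)}$ belongs to the unit ball. If $p_t$ denotes the derivative of that minorant, we put
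\[
T(h)=\int_0^\infty\sup_{t}\Big(\int_0^th-p_t(s)\int_0^tw\Big)_+ds .
\]
Our main result, Theorem \ref{th:main}, states that for all $\varphi$ and $w$,
\[
\tfrac15\|f^*\|^0_T\le\|f\|_{(\Lambda_{\varphi,w})'}\le2\|f^*\|_T^0 ,
\]
where $\|\cdot\|_T^0$ is the Amemiya norm of $T$. The dual norm is exactly $\|f^*\|^0_T$ for convex $\varphi$ and for unbounded concave $\varphi$, so one formula contains the known isometric results at both ends. The constant $2$ is optimal; we do not know the best constant on the left. Convexification on a fixed bounded interval goes back to Kalton's work on Orlicz sequence spaces \cite{Ka}. Here it is essential that the interval varies with $t$.

In section 2 we compute the conjugate of the Orlicz-Lorentz modular. This gives the dual of the Amemiya functional isometrically for all $\varphi$ and $w$, proves \eqref{eq:KLR} for all Orlicz functions, and extends the isometric theory to convex Musielak-Orlicz functions. Section 3 contains the two estimates for $T$. Section 4 gives the main theorem and an application to embeddings.

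In section 5 we ask whether the isometric theorem of \cite{KLR} for the Luxemburg functional has an analogue for all $\varphi$. The answer is negative in two precise senses. The dual norm is not determined by the level function, and its exact evaluation on step functions is NP-hard. Section 6 treats sequence spaces.

We now fix the notation. The words increasing and decreasing are used in the weak sense, and $0\cdot\infty=0$. An \emph{Orlicz function} is here any increasing, left-continuous $\varphi:[0,\infty)\to[0,\infty]$ with $\varphi(0)=\varphi(0+)=0$ and $\varphi\not\equiv0$. Convexity is not required. Put $\varphi(\infty)=\sup\varphi$ and $\varphi_*(r)=\sup_{u\ge0}(ru-\varphi(u))$. Let $p$ be the right derivative of the convex minorant $\varphi_{**}$, with $p(s)=\infty$ if $\varphi_{**}=\infty$ on $(s,\infty)$. Then
\begin{equation}\label{eq:p}
\int_0^up=\varphi_{**}(u)\le\varphi(u),\qquad \varphi_*(r)=\int_0^\infty(r-p(s))_+\,ds .
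\end{equation}

Let $I=[0,\alpha)$, $0<\alpha\le\infty$. A \emph{weight} is a measurable $w\ge0$ on $I$ such that $0<W(t):=\int_0^tw<\infty$ for $0<t<\alpha$. The letter $h$ always denotes a non-negative function on $I$ with $H(t):=\int_0^th<\infty$ for $t\in I$. Suprema in $t$ are taken over $0<t<\alpha$. We write $d_g$ and $g^*$ for the distribution function and the decreasing rearrangement of $g$, and $v\prec w$ if $\int_0^tv^*\le\int_0^tw^*$ on $I$. To a functional $\Theta$ we attach the Luxemburg and Amemiya functionals
\[
\|g\|_\Theta=\inf\{\lambda>0:\Theta(g/\lambda)\le1\},\qquad
\|g\|^0_\Theta=\inf_{k>0}\frac{1+\Theta(kg)}k .
\]
Let $\rho(g)=\int_I\varphi(g^*)w$. The \emph{Orlicz-Lorentz space} $\Lambda_{\varphi,w}$ consists of all measurable $g$ with $\|g\|_\rho<\infty$. The space $\Lambda^0_{\varphi,w}$ is defined likewise by $\|\cdot\|_\rho^0$. In this generality these classes need not be linear, and the two functionals need not be equivalent. The K\"othe dual of such a class $X$ is defined as usual by
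\[
\|f\|_{X'}=\sup\Big\{\int_I|fg|:\|g\|_X\le1\Big\}.
\]
We consider only $f$ with $f^*$ integrable near $0$, since otherwise both dual norms are infinite.

Let $\St$ be the cone of non-negative decreasing step functions on $I$ that vanish off some $[0,t)$, $t<\alpha$. Every non-negative decreasing function is a.e.\ an increasing limit of elements of $\St$. The supremum of $\int|f\tilde g|$ over all $\tilde g$ equimeasurable with $g$ is $\int f^*g^*$ \cite[Ch.~2, \S2]{BS}. Also, $\|g\|_\rho\le1$ if and only if $\rho(g)\le1$. Therefore
\begin{equation}\label{eq:N}
\|f\|_{(\Lambda_{\varphi,w})'}=N(f^*),\quad\text{where}\quad
N(h)=\sup\Big\{\int_Ihg:\ g\in\St,\ \rho(g)\le1\Big\}.
\end{equation}
We shall often use the formula
\begin{equation}\label{eq:layer}
\int_Ihg=\int_0^\infty H(d_g(s))\,ds,\qquad g\in\St .
\end{equation}

\section{The conjugate modular and level functions}

We begin with a standard piece of convex duality. Let $\Phi:I\times[0,\infty)\to[0,\infty]$ be measurable, increasing and left-continuous in the second variable, with $\Phi(t,0)=0$. Set
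\[
\varrho(g)=\int_I\Phi(t,g^*(t))\,dt,\qquad
\varrho^*(h)=\sup_{g\in\St}\Big\{\int_Ihg-\varrho(g)\Big\}.
\]

\begin{lemma}\label{lem:lagrange}
{\rm(a)} $\sup\{\int_I|fg|:\|g\|^0_\varrho\le1\}=\|f^*\|_{\varrho^*}$.

{\rm(b)} If every $\Phi(t,\cdot)$ is convex, then $\sup\{\int_Ihg:g\in\St,\ \varrho(g)\le1\}=\|h\|^0_{\varrho^*}$.
\end{lemma}

\begin{proof}
(a) By the definition of $\|\cdot\|^0_\varrho$, the supremum is at most $1$ if and only if $\int|fg|\le1+\varrho(g)$ for all $g$. As in \eqref{eq:N}, this means that $\varrho^*(f^*)\le1$. Now use homogeneity.

(b) Let $n(c)=\sup\{\int hg:g\in\St,\ \varrho(g)\le c\}$. Clearly $n(1)\le\|h\|^0_{\varrho^*}$. If $n(1)<\infty$, then $n$ is finite, increasing and concave on $[0,\infty)$. Hence for some $\lambda\ge0$ we have $\int hg\le n(1)+\lambda(\varrho(g)-1)$ whenever $g\in\St$ and $\varrho(g)<\infty$. For $1/k>\lambda$ this gives $\varrho^*(kh)\le k(n(1)-\lambda)$, so that $\|h\|^0_{\varrho^*}\le n(1)+1/k-\lambda$. Let $1/k\downarrow\lambda$.
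\end{proof}

Suppose for a moment that $w>0$, and let $\hat H$ be the least concave majorant of $H\circ W^{-1}$. If it is finite, it is increasing and $\hat H(0+)=0$. The \emph{level function} of $h$ is then $h^0=(\hat H'\circ W)\,w$; see \cite{FLM} for the agreement with Halperin's definition. If there is no finite concave majorant we put $h^0=\infty$. For an arbitrary weight define
\[
L(h)=\int_0^\infty\sup_t\big(H(t)-p(s)W(t)\big)_+\,ds .
\]

\begin{theorem}\label{th:conj}
For every Orlicz function $\varphi$ and every weight $w$ we have $\rho^*(h)=L(h)$. If $w>0$, then also $L(h)=\int_I\varphi_*(h^0/w)\,w$.
\end{theorem}

\begin{proof}
For $g\in\St$, formulas \eqref{eq:layer} and \eqref{eq:p} give
\[
\int_Ihg\le L(h)+\int_0^\infty p(s)W(d_g(s))\,ds=L(h)+\int_I\varphi_{**}(g)w\le L(h)+\rho(g).
\]

For the converse, define $L_E(h)$ like $L(h)$, with $t$ restricted to a finite set $E\subset(0,\alpha)$. By continuity and monotone convergence, $L(h)=\sup_EL_E(h)$. Consider the least concave majorant of the points $(W(t),H(t))$, $t\in E\cup\{0\}$. Let its vertices correspond to $0=t_0<\dots<t_m$, let $r_1>\dots>r_m\ge0$ be its slopes, and put $\omega_i=W(t_i)-W(t_{i-1})$. Then $\max_E(H-\lambda W)_+=\sum_i(r_i-\lambda)_+\omega_i$ for $\lambda\in[0,\infty]$. By \eqref{eq:p}, $L_E(h)=\sum_i\varphi_*(r_i)\omega_i$.

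Fix $M>0$. Since $\varphi$ is lower semicontinuous, $r_iu-\varphi(u)$ attains its maximum over $[0,M]$ at some $u_i$. Comparing $u_i$ and $u_{i+1}$ in both maximum problems gives $(r_i-r_{i+1})(u_i-u_{i+1})\ge0$. Thus $g=\sum u_i\chi_{[t_{i-1},t_i)}$ belongs to $\St$, and
\[
\rho^*(h)\ge\int_Ihg-\rho(g)=\sum_i\big(r_iu_i-\varphi(u_i)\big)\omega_i\longrightarrow L_E(h)\qquad(M\to\infty).
\]

Finally let $w>0$. The functions $H\circ W^{-1}$ and $\hat H$ have the same affine majorants. Hence for finite $\lambda\ge0$,
\[
\sup_t(H(t)-\lambda W(t))_+=\sup_x(\hat H(x)-\lambda x)=\int_I(h^0/w-\lambda)_+\,w .
\]
Put $\lambda=p(s)$, integrate in $s$ and use \eqref{eq:p}. If $h^0=\infty$, both sides of the asserted formula are infinite, because $p$ is finite near $0$.
\end{proof}

In \eqref{eq:KLR} the integrand at a point where $v=0$ is read as $0$ if $f^*=0$ there, and as $\infty$ otherwise. Note that every convex Orlicz function is of the form $\varphi_*$.

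\begin{corollary}\label{cor:identity}
The identity \eqref{eq:KLR} holds for every Orlicz function $\varphi$ and every positive decreasing weight $w$.
\end{corollary}

\begin{proof}
Let $h=f^*$, $0\le v\prec w$ and $g\in\St$. By Young's inequality and Hardy's lemma \cite[Ch.~2, Proposition 3.6]{BS},
\[
\int hg\le\int\varphi_*(h/v)v+\int\varphi(g)v\le\int\varphi_*(h/v)v+\rho(g).
\]
So Theorem \ref{th:conj} gives the inequality $\ge$ in \eqref{eq:KLR}.

For the converse we use the inverse level function of \cite{KLR}. We may assume that the decreasing function $r=h^0/w$ is finite. On each component $(a,b)$ of $\{\hat H\circ W>H\}$ it is a positive constant. Put $v=h/r$ on these components and $v=w$ elsewhere, so that $h=rv$ a.e. On a component, $\int_a^tv\le\int_a^tw$, with equality at $t=b$ if $b<\alpha$. It follows that $v(a+)\le w(a+)$, and that $v(b-)\ge w(b-)$ if $b<\alpha$. Hence $v$ is a.e.\ equal to a decreasing function and $v\prec w$. By Hardy's lemma, $\int\varphi_*(h/v)v=\int\varphi_*(r)v\le\int\varphi_*(r)w$.
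\end{proof}

In the convex case the integrand need not be a product. The proof below rests on the monotonicity of maximizers under increasing differences, as in \cite{To}.

\begin{proposition}\label{prop:MO}
Let $\Phi(t,u)=\int_0^u\pi(t,s)\,ds$, where $\pi\ge0$ is measurable and increasing in $s$. Put $K(t,s)=\int_0^t\pi(\tau,s)\,d\tau$. Then
\[
\varrho^*(h)=\int_0^\infty\sup_t\big(H(t)-K(t,s)\big)_+\,ds .
\]
The K\"othe dual norms of $\|\cdot\|_\varrho$ and $\|\cdot\|^0_\varrho$ are $\|f^*\|^0_{\varrho^*}$ and $\|f^*\|_{\varrho^*}$, respectively.
\end{proposition}

\begin{proof}
Since $\varrho(g)=\int_0^\infty K(d_g(s),s)\,ds$ for $g\in\St$, the inequality $\le$ follows from \eqref{eq:layer}. Conversely, let $E\subset I$ be finite with $0\in E$, and let $d(s)$ be the least maximizer of $H-K(\cdot,s)$ on $E$. If $s<s'$ and $d(s)<d(s')$, then
\[
H(d(s'))-H(d(s))>\int_{d(s)}^{d(s')}\pi(\tau,s')\,d\tau\ge\int_{d(s)}^{d(s')}\pi(\tau,s)\,d\tau,
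\]
contrary to the choice of $d(s)$. Thus $d$ is decreasing, and for $M>0$ we have $d\chi_{[0,M)}=d_g$ a.e.\ for some $g\in\St$. Therefore $\varrho^*(h)\ge\int_0^M\max_E(H-K(\cdot,s))\,ds$. As $K$ is left-continuous in $t$, it remains to let $M\to\infty$ and to let $E$ increase to a dense set. The last assertion is Lemma \ref{lem:lagrange}.
\end{proof}

\section{Local convex minorants and the modular $T$}

For $0<t<\alpha$ let
\[
J_t=\{u\ge0:W(t)\varphi(u)\le1\},\qquad b(t)=\sup J_t\in(0,\infty].
\]
Thus $J_t$ is a closed interval, which shrinks as $t$ grows. Let $\varphi_t$ be the greatest convex minorant of $\varphi$ on $J_t$. Let $p_t$ be its right derivative on $[0,b(t))$, and put $p_t(s)=\infty$ for $s\ge b(t)$. Since $0\le\varphi_t\le\varphi$,
\begin{equation}\label{eq:pt}
\int_0^up_t\le\varphi(u),\qquad u\in J_t .
\end{equation}
Define
\[
T(h)=T_{\varphi,w}(h)=\int_0^\infty\sup_t\big(H(t)-W(t)p_t(s)\big)_+\,ds .
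\]
The integrand is decreasing in $s$, and the functional $f\mapsto T(f^*)$ is convex.

In Proposition \ref{prop:upper} we bound $N$ from above in terms of $T$, by means of a partition lemma. The opposite estimate is Proposition \ref{prop:lower}. Both use the following description of $p_t$.

\begin{lemma}\label{lem:slope}
Let $s,r\ge0$ and $m=\inf_{u\le s}(\varphi(u)-ru)$. Then $p_t(s)<r$ if and only if there is $\sigma\in J_t$ with $\sigma>s$ and $\varphi(\sigma)-r\sigma<m$. In particular:

{\rm(a)} $p_t(s)$ is an increasing function of $t$;

{\rm(b)} if $p_t(s)<r$, then $\varphi(\sigma)<r\sigma$ for some $\sigma\in J_t$ with $\sigma>s$.
\end{lemma}

\begin{proof}
We may assume that $s<b(t)$. The function $\theta(u)=\varphi_t(u)-ru$ is the greatest convex minorant of $\varphi(u)-ru$ on $J_t$.

If no such $\sigma$ exists, then $\theta\ge m$ on $J_t$. Were $\theta'_+(s)<0$, convexity would give $\theta(s)\le m$ and $\theta(u)<\theta(s)$ for some $u>s$, which is impossible. Hence $p_t(s)\ge r$.

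Now suppose that $\sigma$ exists and that $\theta_+'(s)\ge0$. Put $c=\theta(s)$. Then $c\le\theta(\sigma)<m$, and $\varphi(u)-ru\ge c$ on all of $J_t$. Since $\varphi$ is increasing, $\varphi(u)-ru\ge(m+c)/2$ on $[0,s+\delta]$ for some $\delta>0$. So for small $\varepsilon>0$ the function $c+\varepsilon(s+\delta-u)_+$ is a convex minorant. It exceeds $\theta$ at $s$, a contradiction.

Finally, (a) holds because $J_t$ shrinks, and (b) because $m\le0$.
\end{proof}

\begin{lemma}\label{lem:chain}
Let $x_1\ge\dots\ge x_n>0$ and $0=y_0\le y_1\le\dots\le y_n$ satisfy
\[
S:=\sum_{j=1}^nx_j(y_j-y_{j-1})\le1 .
\]
Then there are indices $0=i_0<i_1<\dots<i_m=n$ such that
\[
x_{i_k+1}\,y_{i_{k+1}}\le1\quad(0\le k<m),\qquad\sum_{k=0}^{m-1}x_{i_k+1}\,y_{i_k}\le1 .
\]
\end{lemma}

\begin{proof}
Call a step from $i$ to $j>i$ \emph{admissible} if $x_{i+1}y_j\le1$, and give it the cost $x_{i+1}y_i$. The step from $j-1$ to $j$ is admissible, since $x_jy_j\le S$. Let $c_j$ be the least total cost of a chain of admissible steps from $0$ to $j$, with $c_0=0$. We must show that $c_n\le1$.

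Suppose that $c_n>1$. Multiplying all $x_j$ by a constant slightly smaller than $1$ does not change the set of admissible steps and keeps $c_n>1$. So we may assume that $S<1$. For $0<u<1$ let $j(u)$ be the first index with $c_{j(u)}>u$, and put $Y(u)=y_{j(u)}$. Then $Y(u)>0$, because $y_j=0$ implies $c_j=0$.

Fix $i$ and $y\in(y_i,y_{i+1})$, and let $u$ satisfy $uY(u)<y<Y(u)$. Then $i<j(u)$, and so $c_i\le u$. If the step from $i$ to $j(u)$ is admissible, then
\[
u<c_{j(u)}\le c_i+x_{i+1}y_i\le c_i+x_{i+1}y .
\]
If it is not, then $u<y/Y(u)<x_{i+1}y$. In both cases $u\in[c_i,\,c_i+x_{i+1}y)$. Consequently
\[
\frac1y\,\big|\{u\in(0,1):uY(u)<y<Y(u)\}\big|\le x_{i+1},\qquad y_i<y<y_{i+1}.
\]
Integrating over $0<y<y_n$ and applying Fubini's theorem, we obtain
\[
S\ge\int_0^1\int_{uY(u)}^{Y(u)}\frac{dy}y\,du=\int_0^1\log\frac1u\,du=1,
\]
a contradiction.
\end{proof}

For $g\in\St$ put
\[
C(g)=\int_0^{\max g}W(d_g(s))\,p_{d_g(s)}(s)\,ds .
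\]
By \eqref{eq:layer} and the definition of $T$,
\begin{equation}\label{eq:young}
k\int_Ihg\le T(kh)+C(g),\qquad k>0 .
\end{equation}

\begin{proposition}\label{prop:upper}
If $g\in\St$ and $\rho(g)\le1$, then $C(g)\le2$. Hence $N(h)\le(2+T(kh))/k$ for every $k>0$.
\end{proposition}

\begin{proof}
Let $g\neq 0$ have the positive values $a_1<\dots<a_n$, and put $a_0=0$. On $[a_{j-1},a_j)$ the function $d_g$ has a constant value $\tau_j$, and $\tau_1>\dots>\tau_n>0$. With $x_j=W(\tau_j)$ and $y_j=\varphi(a_j)$ we have
\[
\rho(g)=\sum_jx_j(y_j-y_{j-1})\le1,\qquad C(g)=\sum_jx_j\int_{a_{j-1}}^{a_j}p_{\tau_j}.
\]
Take the indices given by Lemma \ref{lem:chain}, and consider two consecutive ones, $i=i_k$ and $l=i_{k+1}$. Put $t=\tau_{i+1}$ and $\theta(u)=\int_0^up_t$. Since $x_{i+1}y_l\le1$, we have $a_l\in J_t$. So \eqref{eq:pt} gives $0\le\theta(a_j)\le y_j$ for $j\le l$. By Lemma \ref{lem:slope}(a), $p_{\tau_j}\le p_t$ for $j>i$. Summation by parts now yields
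\begin{align*}
\sum_{j=i+1}^lx_j\int_{a_{j-1}}^{a_j}p_{\tau_j}
&\le\sum_{j=i+1}^lx_j\big(\theta(a_j)-\theta(a_{j-1})\big)
\le\sum_{j=i+1}^{l-1}(x_j-x_{j+1})y_j+x_ly_l\\
&=\sum_{j=i+1}^lx_j(y_j-y_{j-1})+x_{i+1}y_i .
\end{align*}
Adding over $k$ we get $C(g)\le\rho(g)+1\le2$. The last assertion follows from \eqref{eq:young}.
\end{proof}

The next proof combines a lacunary selection with the greedy argument that compares a knapsack problem with its linear relaxation, cf.\ \cite{Da}.

\begin{proposition}\label{prop:lower}
If $N(h)\le1$, then $T(h/3)\le2/3$.
\end{proposition}

\begin{proof}
Let $\mathcal R$ be the set of pairs $(t,\sigma)$ such that
\[
W(t)\varphi(\sigma)\le1\quad\text{and}\quad3W(t)\varphi(\sigma)<\sigma H(t).
\]
For such a pair $\rho(\sigma\chi_{[0,t)})\le1$, and hence $0<\sigma H(t)\le N(h)\le1$. Lemma \ref{lem:slope}(b), applied with $r=H(t)/(3W(t))$, gives
\[
\sup_t\big(H(t)-3W(t)p_t(s)\big)_+\le G_{\mathcal R}(s):=\sup_{(t,\sigma)\in\mathcal R}H(t)\chi_{[0,\sigma)}(s),
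\]
where $\sup\emptyset=0$. It is thus enough to prove that $\int_0^\infty G_{\mathcal R}\le2$. A countable subset of $\mathcal R$ gives the same supremum at all rational $s$, and so almost everywhere by monotonicity. By monotone convergence it suffices to show that $\int G_{\mathcal F}\le2$ for each finite non-empty $\mathcal F\subset\mathcal R$.

Choose $(t_1,\sigma_1)\in\mathcal F$ with the largest $\sigma$. Having chosen $(t_k,\sigma_k)$, choose $(t_{k+1},\sigma_{k+1})$ with the largest $\sigma$ among the pairs of $\mathcal F$ for which $H(t)>2H(t_k)$. Stop when there is no such pair, say after $n$ choices. Then $t_1<\dots<t_n$ and $\sigma_1\ge\dots\ge\sigma_n$.

Given $(t,\sigma)\in\mathcal F$, let $k$ be the first index with $H(t)\le2H(t_k)$. This pair was a candidate at step $k$, so $\sigma\le\sigma_k$. Put
\[
g_m=\max_{k\le m}\sigma_k\chi_{[0,t_k)},\qquad S_m=\sum_{k\le m}\sigma_kH(t_k).
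\]
The last observation and \eqref{eq:layer} show that $\int G_{\mathcal F}\le2\int_Ihg_n$. Moreover, with $t_0=0$,
\[
\int_Ihg_m=\sum_{k\le m}\sigma_k\big(H(t_k)-H(t_{k-1})\big)\ge\frac{S_m}2,\qquad
\rho(g_m)\le\sum_{k\le m}W(t_k)\varphi(\sigma_k)\le\frac{S_m}3 .
\]
We have $\rho(g_1)\le1$. If $m<n$ and $\rho(g_m)\le1$, then $S_m\le2N(h)\le2$. Hence $S_{m+1}\le3$, and so $\rho(g_{m+1})\le1$. By induction $\rho(g_n)\le1$, and therefore $\int G_{\mathcal F}\le2N(h)\le2$.
\end{proof}

\section{The dual space of an arbitrary Orlicz-Lorentz space}

We first evaluate $T$ in the case opposite to convexity. The formula for $N$ in the next lemma is essentially known, cf.\ \cite{CS,KM,St}.

\begin{lemma}\label{lem:concave}
Let $\varphi$ be unbounded and let $\varphi(u)/u$ be decreasing. Then
\[
\|h\|_T^0=M(h):=\sup_tH(t)b(t).
\]
If $\varphi$ is concave, then also $N(h)=M(h)$.
\end{lemma}

\begin{proof}
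Such a $\varphi$ is finite and continuous. So $b(t)<\infty$, $W(t)\varphi(b(t))=1$, and $\varphi_t$ is linear. Thus $W(t)p_t(s)=1/b(t)$ for $s<b(t)$. It follows that $T(h)=0$ if $M(h)\le1$. It also follows that $T(kh)\ge kH(t)b(t)-1$ for all $k$ and $t$. This proves the first formula.

The functions $b(t)\chi_{[0,t)}$ show that $N(h)\ge M(h)$. Let $\varphi$ be concave, $g\in\St$ and $\rho(g)\le1$. We can write $\varphi(g)=\sum_jc_j\chi_{[0,\tau_j)}/W(\tau_j)$ with $c_j\ge0$ and $\sum c_j=\rho(g)\le1$. Convexity of $\varphi^{-1}$ gives $g\le\sum_jc_jb(\tau_j)\chi_{[0,\tau_j)}$, whence $\int hg\le M(h)$.
\end{proof}

We can now state the main theorem.

\begin{theorem}\label{th:main}
Let $\varphi$ be any Orlicz function, not necessarily convex, and let $w$ be any weight.

{\rm(1)} $\|f\|_{(\Lambda^0_{\varphi,w})'}=\|f^*\|_L$. If $w>0$, then $L(f^*)=\int_I\varphi_*((f^*)^0/w)\,w$.

{\rm(2)} $(\Lambda_{\varphi,w})'=\{f:T(kf^*)<\infty\text{ for some }k>0\}$, and
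\begin{gather*}
\tfrac15\|f^*\|^0_T\le\|f\|_{(\Lambda_{\varphi,w})'}\le2\|f^*\|^0_T,\\
\tfrac13\|f^*\|_T\le\|f\|_{(\Lambda_{\varphi,w})'}\le3\|f^*\|_T .
\end{gather*}

{\rm(3)} If $\varphi$ is convex, then $\|f\|_{(\Lambda_{\varphi,w})'}=\|f^*\|_T^0=\|f^*\|_L^0$. If $\varphi$ is concave and unbounded, then
\[
\|f\|_{(\Lambda_{\varphi,w})'}=\|f^*\|^0_T=\sup_t\varphi^{-1}\big(1/W(t)\big)\int_0^tf^* .
\]

{\rm(4)} The constant $2$ in {\rm(2)} is the best absolute constant, even for continuous $\varphi$ and decreasing $w$.
\end{theorem}

\begin{proof}
Part (1) follows from Lemma \ref{lem:lagrange}(a) and Theorem \ref{th:conj}. For the other parts put $h=f^*$ and recall \eqref{eq:N}.

(2) Proposition \ref{prop:upper} gives $N(h)\le2\|h\|_T^0$ and $N(h)\le3\|h\|_T$. If $N(h)\le1$, Proposition \ref{prop:lower} gives $\|h\|_T\le3$ and $\|h\|_T^0\le3(1+2/3)=5$. The inequalities follow by homogeneity. Since $T$ is convex and $T(0)=0$, they also identify the space.

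(3) Let $\varphi$ be convex. Then $p_t=p$ on $[0,b(t))$, and so $T\le L$. If $g\in\St$, $\rho(g)\le1$ and $s<\max g$, then $s<b(d_g(s))$. Hence $C(g)=\rho(g)\le1$. By \eqref{eq:young}, Theorem \ref{th:conj} and Lemma \ref{lem:lagrange}(b),
\[
N(h)\le\|h\|_T^0\le\|h\|_L^0=N(h).
\]
The concave case is Lemma \ref{lem:concave}.

(4) Let $I=[0,\infty)$, $R>1$, $0<\varepsilon<1$ and $a=1-\varepsilon$. Take
\[
\varphi(u)=\max\{\min(u,1),\,u/R\},\qquad w=R\chi_{[0,1/R)}+\varepsilon^2\chi_{[1/R,\infty)},\qquad f=\chi_{[0,1)} .
\]
Then $b(t)=1/t$ for $t\le1/R$, and $b(t)<1$ for $t>1/R$. By Lemma \ref{lem:concave}, $\|f\|_T^0=1$. On the other hand, $g=R\chi_{[0,a/R)}+a\chi_{[a/R,1)}$ satisfies
\[
\rho(g)\le a+a\varepsilon+\varepsilon^2=1,\qquad\int_Ifg=a+a(1-a/R).
\]
The last quantity tends to $2$ as $\varepsilon\to0$ and $R\to\infty$.
\end{proof}

Together with Corollary \ref{cor:identity}, parts (1) and (3) contain the K\"othe duality formulas of \cite{KLR}.

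The non-convex case is needed even to compare Banach Orlicz-Lorentz spaces, because $\varphi_1\circ\varphi_2^{-1}$ is in general neither convex nor concave for $N$-functions $\varphi_1,\varphi_2$. Spaces with a common fundamental function were compared in \cite{MS} under growth conditions. The next result allows arbitrary weights.

\begin{corollary}
Let $w_1,w_2$ be weights and $\varphi_1,\varphi_2$ Orlicz functions, with $\varphi_2$ finite, convex and strictly increasing. Put $\psi_c(u)=\varphi_1(c\,\varphi_2^{-1}(u))$ and
\[
\gamma=\inf\{c>0:T_{\psi_c,w_1}(w_2)\le1\}.
\]
Then the norm $e\in[0,\infty]$ of the inclusion of $\Lambda_{\varphi_1,w_1}$ into $\Lambda_{\varphi_2,w_2}$ satisfies $\gamma/3\le e\le3\gamma$.
\end{corollary}

\begin{proof}
Let $\rho_1,\rho_2$ be the two modulars, and let $n(c)=\sup\{\rho_2(g/c):g\in\St,\ \rho_1(g)\le1\}$. Then $e\le c$ if and only if $n(c)\le1$, and $n(3c)\le n(c)/3$ by convexity of $\varphi_2$. The substitution $g\mapsto\varphi_2(g/c)$ shows that $n(c)$ is the quantity $N(w_2)$ for the pair $(\psi_c,w_1)$.

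If $T_{\psi_c,w_1}(w_2)\le1$, then $n(c)\le3$ by Proposition \ref{prop:upper}, and so $e\le3c$. If $e\le c$, then $n(3c)\le1/3$. Proposition \ref{prop:lower}, applied to $h=3w_2$, gives $T_{\psi_{3c},w_1}(w_2)\le1$, and so $\gamma\le3c$.
\end{proof}

\section{Obstructions to an exact formula}

For an $N$-function, the dual modular of a decreasing step function is found by Algorithm A of \cite{KLR} in polynomially many steps, and the dual norm depends only on the level function. Both features are lost after a mild perturbation of $u^2$. Let
\[
\varphi(u)=u^2\quad(0\le u\le1),\qquad
\varphi(u)=u^2+2(u-j)(j+1-u)\quad(j\le u\le j+1,\ j\in\mathbb N),
\]
where $\mathbb N=\{1,2,\dots\}$. This function is continuous and strictly increasing, and $u^2\le\varphi(u)\le\frac32u^2$. For $j\in\mathbb N$ and $u\ge0$,
\begin{equation}\label{eq:support}
(2j+1)u\le\varphi(u)+j(j+1),\quad\text{with equality exactly for }u\in\{j,j+1\}.
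\end{equation}
Indeed, the difference of the two sides is $(u-j)(j+1-u)$ on $[j,j+1]$, and is at least $(u-j)(u-j-1)$ elsewhere.

\begin{theorem}\label{th:hard}
Let $I=[0,\infty)$ and let $\varphi$ be the function above.

{\rm(a)} It is NP-hard to decide whether $\|f\|_{(\Lambda_{\varphi,w})'}\ge\Gamma$, given a rational number $\Gamma$ and decreasing step functions $f\ge0$ and $w\ge1$ with rational data.

{\rm(b)} There are a decreasing weight $w$ and two decreasing functions which have the same level function but different norms in $(\Lambda_{\varphi,w})'$.
\end{theorem}

\begin{proof}
(a) We use the NP-complete problem \textsc{Subset Sum} \cite{GJ}: given positive integers $m_1,\dots,m_n,B$, decide whether $\sum\varepsilon_jm_j=B$ for some $\varepsilon_j\in\{0,1\}$. Put
\[
Z=B+\sum_{j=1}^n\frac{j^2m_j}{2j+1},\qquad\omega_j=\frac{m_j}{(2j+1)Z},\qquad\Gamma=1+\sum_{j=1}^nj(j+1)\omega_j ,
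\]
so that $\sum j^2\omega_j+B/Z=1$. Starting from $0$, place consecutive intervals $A_n,A_{n-1},\dots,A_1$ of lengths $|A_j|=\omega_j/(2\cdot3^j)$. Let $w=3^{j+1}$ on the left half of $A_j$ and $w=3^j$ on its right half. Let $f=2\cdot3^j(2j+1)$ on $A_j$. To the right of $A_1$ let $w=1$ and $f=0$. Both functions are decreasing, $\int_{A_j}w=\omega_j$, and all data are computable in polynomial time.

Let $g\ge0$ be decreasing with $\rho(g)\le1$. Then
\[
\int_{A_j}fg\le(2j+1)\int_{A_j}gw\le\int_{A_j}\varphi(g)w+j(j+1)\omega_j .
\]
The first inequality compares the integrals of $g$ over the two halves of $A_j$, and is an equality only if $g$ is a.e.\ constant on $A_j$. The second is \eqref{eq:support}. Hence $\int fg\le\Gamma$. Equality holds if and only if $g=j+\varepsilon_j$ a.e.\ on each $A_j$, with $\varepsilon_j\in\{0,1\}$, and
\[
1=\sum_j(j+\varepsilon_j)^2\omega_j=\sum_jj^2\omega_j+\frac1Z\sum_j\varepsilon_jm_j .
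\]
The last condition says that $\sum\varepsilon_jm_j=B$. Note that every choice of the $\varepsilon_j$ gives a decreasing function $\sum(j+\varepsilon_j)\chi_{A_j}$.

It remains to see that the supremum of $\int fg$ is attained. A maximizing sequence of decreasing functions is bounded in $L^2$, since $\int g^2\le\rho(g)$. By Helly's theorem a subsequence converges pointwise on $(0,\infty)$, and hence weakly in $L^2$. By Fatou's lemma the limit is a maximizer. Thus $\|f\|_{(\Lambda_{\varphi,w})'}\ge\Gamma$ if and only if the instance is solvable.

(b) Take the unsolvable instance $n=1$, $m_1=2$, $B=1$. Then $\omega_1=2/5$, $\Gamma=9/5$, and the norm of $f$ is less than $9/5$. The level function $f^0=3w\chi_{A_1}$ is decreasing and is its own level function. Let $g=2$ on the initial part of $A_1$ which carries half of $\int_{A_1}w$, let $g=1$ on the rest of $A_1$, and let $g=0$ elsewhere. Then $\rho(g)=1$ and $\int f^0g=9/5$. So the norm of $f^0$ is at least $9/5$.
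\end{proof}

\section{Sequence case}

Let $w=(w_i)$ be a non-negative sequence with $w_1>0$. Define $\lambda_{\varphi,w}$ and $\lambda^0_{\varphi,w}$ by the Luxemburg and Amemiya functionals of $\rho(x)=\sum_i\varphi(x_i^*)w_i$. For a non-negative sequence $h$ put $H(n)=\sum_{i\le n}h_i$, and put $W(n)=\sum_{i\le n}w_i$. Define $p_n$ as in section 3, and let
\begin{gather*}
\ell(h)=\int_0^\infty\sup_{n\in\mathbb N}\big(H(n)-W(n)p(s)\big)_+ds,\\
\mathfrak t(h)=\int_0^\infty\sup_{n\in\mathbb N}\big(H(n)-W(n)p_n(s)\big)_+ds .
\end{gather*}
In \cite{KLR} sequence spaces are reduced to function spaces by averaging. That reduction uses convexity, so we argue directly.

\begin{theorem}
For every Orlicz function $\varphi$ and every bounded sequence $x$ we have $\|x\|_{(\lambda^0_{\varphi,w})'}=\|x^*\|_\ell$ and
\begin{gather*}
\tfrac15\|x^*\|^0_{\mathfrak t}\le\|x\|_{(\lambda_{\varphi,w})'}\le2\|x^*\|^0_{\mathfrak t},\\
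\tfrac13\|x^*\|_{\mathfrak t}\le\|x\|_{(\lambda_{\varphi,w})'}\le3\|x^*\|_{\mathfrak t}.
\end{gather*}
If $\varphi$ is convex, or concave and unbounded, then $\|x\|_{(\lambda_{\varphi,w})'}=\|x^*\|^0_{\mathfrak t}$. If all $w_i>0$, then $\ell(h)=\sum_i\varphi_*(h_i^0/w_i)w_i$.
\end{theorem}

\begin{proof}
Regard sequences as functions constant on the intervals $[i-1,i)$. Replace $\St$ by its subcone of functions with jumps at integers, and let $t$ range over $\mathbb N$. Then \eqref{eq:N} and \eqref{eq:layer} remain true, and $d_g$ is integer-valued for $g\in\St$. Every test function constructed in Theorem \ref{th:conj}, Proposition \ref{prop:lower} and Lemma \ref{lem:concave} has its jumps at admissible values of $t$, so it lies in the smaller cone. Lemma \ref{lem:lagrange} and Proposition \ref{prop:upper} place no further demand on the cone than its convexity and \eqref{eq:layer}. Hence the proofs of parts (1)--(3) of Theorem \ref{th:main} apply unchanged.

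For the last formula, $H$ and $W$ are affine between consecutive integers. So $\ell(h)=L(h)$ and the level function of $h$ is again a sequence. The formula now follows from Theorem \ref{th:conj}.
\end{proof}

\end{document}
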